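\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}
\usepackage[a4paper,left=2.2cm,right=2.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
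\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A cyclic quartic and generators of Cremona groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lin and Shinder that Cremona groups
are in most cases not generated by pseudo-regularizable elements.
All cases follow from one explicit map, obtained by cyclically permuting the
coordinates of an affine quartic threefold. The argument works in every
characteristic, and in dimension at least four it extends to all fields.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be a field, and let $\Cr_n(k)=\Bir(\bP^n_k)$ be the Cremona group.
Lin and Shinder \cite{LS} discovered that counting exceptional divisors
according to their birational type can give a nonzero homomorphism
$\Cr_n(k)\to\Z$. The purpose of this note is to prove this by elementary means.

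\subsection{Generators of Cremona groups}

An element of $\Cr_n(k)$ is \emph{pseudo-regularizable} if it becomes an
isomorphism in codimension one on some birational model of $\bP^n$, which need
not be smooth or projective. Linear maps and maps of finite order are examples.

\begin{theorem}\label{thm:main}
Suppose that one of the following holds:
\begin{enumerate}
\item $n\ge 3$, and $k$ is a number field or a function field over an arbitrary field;
\item $n\ge 4$, and $k$ is infinite.
\end{enumerate}
Then there is a surjective homomorphism $\Cr_n(k)\to\Z$ which vanishes on all
pseudo-regularizable elements. In particular, these elements do not generate $\Cr_n(k)$.
\end{theorem}

This contains \cite[Theorem 1.2]{LS}. The first case of that theorem ($n=3$)
falls under (1). Its other two cases ($n\ge4$ with $k\subset\C$, and $n\ge5$
with $k$ infinite) fall under (2). Appendix~\ref{app}, which is not used in the
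proof, extends (2) to finite fields.

\subsection{A cyclic quartic}

The difficulty is to produce a map whose exceptional divisors do not cancel
those of its inverse. Consider the threefold $T_\lambda\subset\A^4$ defined by
the vanishing of
\begin{equation}\label{eq:F}
F_\lambda=\lambda wx^2+xy^2+\lambda^{-1}yz^2+zw^2+wy+xz+wxyz+h,
\end{equation}
where $h$ is a fixed parameter. The proof rests on three facts.
\begin{enumerate}
\item[(a)] A cyclic permutation of the coordinates, with a rescaling, gives
$T_\lambda\simeq T_{\lambda^2}$.
\item[(b)] The substitution $z=a-\lambda wx$ makes $F_\lambda$ linear in $x$.
So $T_\lambda$ is obtained from $\A^3$ by replacing a rational surface with a
ruled one. The base of the ruling is a genus one curve $C_\lambda$, given by an
equation $\lambda w^5=g$ over an elliptic curve.
\item[(c)] For all but finitely many $h$, the curve $C_\lambda$ determines
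$\pm v(\lambda)$ modulo $5$ for every discrete valuation $v$ with $v(h)=0$.
\end{enumerate}
Since $2\not\equiv\pm1\pmod 5$, case (1) follows on taking $v(\lambda)=1$.
For case (2) we let $\lambda$ be a quintic polynomial in a fourth coordinate $t$.

\subsection{Relation to other work}

\subsubsection{Earlier proofs}

The invariant of Section~\ref{sec:inv} is one coefficient of the invariant $c$
of \cite{LS}, and the strategy of using it is due to Lin and Shinder. They prove
its nonvanishing by three separate constructions. The first is a link from a
quadric threefold to $\bP^3$ centered in elliptic quintics, combined with
existence theorems for torsors by Lang--Tate and Clark--Lacy. The second is the
Hassett--Lai transformation, centered in K3 surfaces. The third uses the
Calabi--Yau threefolds of \cite{IMOU}.

Genevois, Lonjou and Urech \cite{GLU} construct a refinement of $c$ by median
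geometry, and take the nonvanishing from \cite{LS}. Blanc, Schneider and
Yasinsky \cite{BSY} obtain surjections $\Cr_n(\C)\to\Z$ for $n\ge4$ from the
Sarkisov program.

The closest argument to ours is in \cite{LS25}. There, following a remark in
\cite[\S3.3]{LS}, Lin and Shinder treat $\bP^3$ over more general function
fields, and spread out the elliptic quintics to elliptic fibrations of maximal
Kodaira dimension. This gives case (2) in characteristic zero, together with
unboundedness results that we do not address. The idea of deducing (2) from a
construction in dimension three is theirs. In our version the link and the
torsors are given by formulas, and a lemma on derivations replaces Kodaira
dimension and MRC fibrations. Beyond basic algebraic geometry, we use only the
facts on elliptic curves listed in \S\ref{ss:not}.

\subsubsection{Origin of the formulas}

The quartic is not a new kind of link. We found it as an affine chart of a
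$\mu_5$-invariant divisor of bidegree $(1,1)$ in the flag variety of
$\mathrm{Sp}_4$. Such a divisor is the type $C_2$ analogue of the one in
\cite{IMOU}, and its two projections give the elliptic link of \cite{LS}.
A version of that link with a symmetry of order five was considered by Kresch
and Tschinkel \cite[\S7]{KT}. What we add is the symmetry (a), which exchanges
the two sides, so that only one side has to be computed. This background is
not used below.

The curves $C_\lambda$ are the classical coverings from descent by
$5$-isogeny; see Fisher \cite{Fisher}. Fact (c) is an explicit form of the
argument with automorphisms of torsors in \cite[Lemma 2.7]{SZ}.
Lemma~\ref{lem:base} is modeled on the pluridifferentials which multiple fibers
produce, as in Kodaira's canonical bundle formula and in Campana's orbifold
base \cite{Campana}.

\subsection{Notation and conventions}\label{ss:not}

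Varieties are integral, separated and of finite type. A function field is a
finitely generated extension of positive transcendence degree. Valuations take
values in $\Z$.

We use the following facts on elliptic curves over an algebraically closed
field \cite[Chapters II and III]{Sil}. A divisor of degree zero is principal if
and only if its sum in the group is zero. Every morphism is a homomorphism
followed by a translation. An isogeny of prime degree is, up to isomorphism,
the quotient by a subgroup of points or the Frobenius map. If $j\ne0,1728$, the
only automorphisms fixing the origin are $\pm1$.

\section{The invariant}\label{sec:inv}

Fix a field $\Phi$ of transcendence degree $n-1$ over $k$. For a proper closed
subset $S$ of an $n$-dimensional $k$-variety, let $N(S)$ be the number of
points of $S$ whose residue field is $k$-isomorphic to $\Phi$. These are generic
points of divisors, so $N(S)$ is finite.

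\begin{definition}
Let $\phi\colon X\dto Y$ be a birational map of $n$-dimensional $k$-varieties,
restricting to an isomorphism $U\simeq U'$ of dense open subsets. Put
\[
c_\Phi(\phi)=N(Y\setminus U')-N(X\setminus U)\in\Z.
\]
\end{definition}

\begin{lemma}\label{lem:c}
The integer $c_\Phi(\phi)$ does not depend on $U$, and is additive under
composition. The resulting homomorphism $c_\Phi\colon\Cr_n(k)\to\Z$ vanishes on
pseudo-regularizable elements.
\end{lemma}

\begin{proof}
Shrinking $U$ adds the same number to both terms, which gives the independence.
For two composable maps, use the same open subset of the middle variety; the
two middle terms then cancel. By additivity, $c_\Phi$ is invariant under
conjugation by birational maps. Finally, for an isomorphism in codimension one
we can take both complements of codimension at least two, and then both terms
are zero.
\end{proof}

\section{Geometric constructions}

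\subsection{Covers of an elliptic curve}

Let $K$ be a field and $h\in K$. Put
\[
W=s^2+(h-1)us+hs-u^3+hu^2,\qquad g=u^2+us+s.
\]
Expanding gives two identities in $\Z[h,u,s]$:
\begin{align}
g\cdot(s-u+h)-us^2&=W,\label{eq:id1}\\
g\cdot\bigl(g+(h-3)u^2+(2h-1)u+h\bigr)-u^5&=(1+u)^2\,W.\label{eq:id2}
\end{align}
The Weierstrass equation $W=0$ has invariants
\begin{equation}\label{eq:j}
\Delta=h^5(h^2-11h-1),\qquad j=(h^4-12h^3+14h^2+12h+1)^3/\Delta .
\end{equation}
We always assume $\Delta\neq0$, so that it defines an elliptic curve $E=E_h$.
Let $O$ be the origin and $P=(0,0)$. The function $g$ on $E$ has a single pole,
of order five, at $O$. By \eqref{eq:id2}, $g=0$ forces $u=0$, and hence $s=0$.
Thus
\[
\dv(g)=5(P)-5(O).
\]
As $(P)-(O)$ is not principal, $g$ is not a fifth power in $\ol K(E)$.

For $\lambda\in K^*$, let $\pi_\lambda\colon C_\lambda\to E$ be the cyclic cover
\[
\lambda w^5=g.
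\]
Precisely, over an open set on which $(P)-(O)$ is the divisor of a function
$r$, we adjoin the fifth root $w/r$ of the unit $g/(\lambda r^5)$.

\begin{lemma}\label{lem:genus}
The curve $C_\lambda$ is smooth, projective and geometrically integral, of
genus one. For all but finitely many $h\in K$, its $j$-invariant over $\ol K$
is different from $0$ and $1728$.
\end{lemma}

\begin{proof}
The cover is finite and flat, and it is geometrically integral because $g$ is
not a fifth power. If $\chr K\ne5$, it is \'etale. If $\chr K=5$, then $dg/g$ is
a nonzero regular differential on $E$, so it has no zeros. Neither has
$d(g/r^5)=(g/r^5)\,dg/g$, and $C_\lambda$ is smooth by the Jacobian criterion.
The sheaf $\pi_{\lambda*}\cO$ is a sum of line bundles of degree zero, so
$\chi(\cO_{C_\lambda})=0$ and the genus is one.

Over $\ol K$, rescaling $w$ identifies all the $\pi_\lambda$ with one isogeny
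$\pi\colon E'\to E$ of degree five. The curves with $j=0$ or $1728$ have only
finitely many quotients by isogenies of degree five, whereas $j(E_h)$ is a
nonconstant rational function of $h$ by \eqref{eq:j}.
\end{proof}

We call $h$ \emph{admissible} if $\Delta\ne0$ and $j(E')\neq0,1728$. This
condition is preserved by field extensions.

\subsection{The quartic link}

Let $R$ be either $k$ or $k[t,1/q]$ for a nonzero $q\in k[t]$, and let $K$ be its
fraction field. Take $h\in R$ and $\lambda\in R^*$, and let
$T_\lambda\subset\A^4_R$ be the zero scheme of \eqref{eq:F}. We regard
$R$-schemes as $k$-schemes. Comparing terms, we see that
\[
F_{\lambda^2}(x,\ \lambda^{-1}y,\ z,\ \lambda w)=F_\lambda(w,x,y,z).
\]
This defines an isomorphism $\rho\colon T_\lambda\to T_{\lambda^2}$.

\begin{proposition}\label{prop:link}
The scheme $T_\lambda$ is a variety, and the morphism
\[
p_\lambda\colon T_\lambda\to\A^3_R,\qquad (w,x,y,z)\mapsto(w,\ y,\ z+\lambda wx),
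\]
restricts to an isomorphism
$T_\lambda\setminus(Z_\lambda\times\A^1)\simeq\A^3_R\setminus D_\lambda$.
Here $Z_\lambda$ and $D_\lambda$ are closed subvarieties of $\A^3_R$, with
function fields $K(C_\lambda)$ and $K(w,y)$ respectively.
\end{proposition}

\begin{proof}
In the coordinates $w,y,a=z+\lambda wx$ and $x$, we have $F_\lambda=A+xB$, where
\begin{equation}\label{eq:AB}
A=\lambda^{-1}a^2y+aw^2+wy+h,\qquad B=a(1-wy)+y^2-\lambda w^3.
\end{equation}
This gives the isomorphism, with $D_\lambda=\{B=0\}$ and
$Z_\lambda=\{A=B=0\}$, taken with reduced structure. The polynomial $B$ is
linear in $a$ with coprime coefficients, so $D_\lambda$ is irreducible with
function field $K(w,y)$.

Every component of $Z_\lambda$ has codimension at most two. None lies in
$\{w=0\}$, where the equations become $a=-y^2$, $y^5=-\lambda h$ and define a
set of codimension three. On $\{w\ne0\}$ use the coordinates $w$, $u=-wy$ and
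$s=aw^2$. Then
\[
w^2B=g-\lambda w^5,\qquad \lambda w^5A=\lambda w^5(s-u+h)-us^2 .
\]
By \eqref{eq:id1}, the equations $A=B=0$ become $W=0$, $\lambda w^5=g$. These
define a flat $R$-scheme whose generic fiber is a dense open subset of
$C_\lambda$. Hence $Z_\lambda$ is irreducible of codimension two, with function
field $K(C_\lambda)$. In particular $A$ and $B$ are coprime, so $A+xB$ is
irreducible.
\end{proof}

We obtain a birational map $\phi$ from the diagram
\begin{equation}\label{eq:link}
\vcenter{\xymatrix{
T_\lambda\ar[d]_{p_\lambda}\ar[r]^{\rho}_{\simeq} & T_{\lambda^2}\ar[d]^{p_{\lambda^2}}\\
\A^3_R\ar@{-->}[r]^{\phi} & \A^3_R .
}}
\end{equation}

\begin{corollary}\label{cor:link}
Let $m\ge1$ and $n=m+2+\dim R$. If the field $\Phi=K(C_\lambda\times\bP^m)$ is
not $k$-isomorphic to $K(C_{\lambda^2}\times\bP^m)$, then
$c_\Phi\colon\Cr_n(k)\to\Z$ is surjective.
\end{corollary}

\begin{proof}
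Multiply \eqref{eq:link} by $\A^{m-1}$. Then $\phi\times\mathrm{id}$ is a
birational automorphism of a rational $k$-variety of dimension $n$. The
contributions of $D_\lambda$ and $D_{\lambda^2}$ to its invariant cancel, since
they have the same function field. Therefore
\[
c_\Phi(\phi\times\mathrm{id})=N(Z_\lambda\times\A^m)-N(Z_{\lambda^2}\times\A^m)=1-0.\qedhere
\]
\end{proof}

\subsection{Curves of genus one}

In this subsection $K$ is again any field.

\begin{proposition}\label{prop:curves}
Let $h\in K$ be admissible, and let $v$ be a valuation of $K$ with $v(h)=0$.
If $C_\lambda\times\bP^m$ and $C_\mu\times\bP^m$ are birational over $K$, then
$v(\mu)\equiv\pm v(\lambda)\pmod5$.
\end{proposition}

We first record a lemma, which will also serve in the next subsection.

\begin{lemma}\label{lem:five}
Let $\nu$ be a valuation of a field $L\supset K$ with $\nu(h)=0$. Then $5$
divides $\nu(g(u,s))$ for every point $(u,s)\in E(L)\setminus\{O,P\}$.
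\end{lemma}

\begin{proof}
If $\nu(u)<0$, the equation $W=0$ gives $\nu(u)=-2e$ and $\nu(s)=-3e$ for some
integer $e>0$, so $\nu(g)=-5e$. Otherwise $u$, $s$ and $g$ are integral, and we
may assume $\nu(g)>0$. Then \eqref{eq:id2} gives $\nu(u)>0$. The factor in
parentheses in \eqref{eq:id2} is therefore congruent to $h$ modulo the maximal
ideal, so it is a unit, and $\nu(g)=5\nu(u)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:curves}]
Over any field, rational maps from $\bP^m$ to a smooth curve of genus one are
constant. So the birational map and its inverse descend to the curves, and give
a $K$-isomorphism $\iota\colon C_\lambda\to C_\mu$. Over $\ol K$ this is an
automorphism of the curve $E'$. As $h$ is admissible, it is $\eps=\pm1$ followed
by a translation. Hence the $K$-morphism
$\pi_\mu\iota-\eps\pi_\lambda\colon C_\lambda\to E$ is constant, with some value
$Q_0\in E(K)$. That is,
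\[
\pi_\mu\iota=\tau\pi_\lambda,\qquad\text{where }\tau(Q)=\eps Q+Q_0 .
\]
The divisor $\tau^*((P)-(O))$ is linearly equivalent to $\eps((P)-(O))$, so
\begin{equation}\label{eq:kappa}
g\circ\tau=\kappa\,g^{\eps}r^5\qquad\text{with }\kappa\in K^*,\ r\in K(E)^*.
\end{equation}
Pulled back to $C_\lambda$, this reads
$\mu(\iota^*w)^5=\kappa\lambda^\eps(w^\eps r)^5$. Since $K$ is algebraically
closed in $K(C_\lambda)$, we get $\mu\in\kappa\lambda^\eps K^{*5}$.

It remains to show that $5$ divides $v(\kappa)$. Extend $v$ to $K(u)$ by the
Gauss valuation, and then to the quadratic extension $K(E)$. After doubling, we
have a $\Z$-valued valuation $\nu$ of $K(E)$ with $\nu|_K=2v$.
Lemma~\ref{lem:five}, applied to the generic point of $E$ and to its image under
$\tau$, shows that $5$ divides $\nu(g)$ and $\nu(g\circ\tau)$. By
\eqref{eq:kappa}, it divides $2v(\kappa)$.
\end{proof}

\subsection{Elliptic surfaces}

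Now let $K=k(t)$, and let $q$ be a separable polynomial of degree five over $k$.

\begin{proposition}\label{prop:surfaces}
Let $h\in k$ be admissible and $\lambda=q(t)$. Then the fields
$K(C_\lambda\times\bP^m)$ and $K(C_{\lambda^2}\times\bP^m)$ are not isomorphic
over $k$.
\end{proposition}

The following lemma will show that such an isomorphism must preserve $K$.

\begin{lemma}\label{lem:base}
Let $V=C\times\bP^m$, where $C$ is a smooth projective geometrically integral
curve of genus one over $K$. Let $t'\in K(V)$ be transcendental over $k$, with
$K(V)/k(t')$ separable. If $q(t')$ has no simple zero along a prime divisor of
$V$, then $t'\in K$.
\end{lemma}

\begin{proof}
We first find $f\in K(V)^*$ with the following property: for each prime divisor
of $V$, we have $f=\partial t'$ for some $k$-derivation $\partial$ of $K(V)$
which preserves its local ring. If some global vector field $\partial$ on $V$
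has $\partial t'\ne0$, take $f=\partial t'$. Otherwise all $K$-derivations kill
$t'$, because the tangent bundle of $V$ is globally generated. Then
$f=\partial t'$ is the same for all extensions $\partial$ of $d/dt$ to $K(V)$.
As $V$ is smooth over $K$, each local ring is preserved by one such extension.
Moreover $f\ne0$, since otherwise all $k$-derivations would kill $t'$, contrary
to separability.

We claim that $f^2/q(t')$ and $t'f^2/q(t')$ have no poles on $V$. Let $\nu$ be
the order along a prime divisor, and choose $\partial$ as above. By the Leibniz
rule, $\partial$ lowers $\nu$ by at most one. There are three cases.
\begin{itemize}
\item If $\nu(t')\ge0$ and $\nu(q(t'))=0$, it suffices to note that $\nu(f)\ge0$.
\item If $\nu(t')\ge0$ and $\nu(q(t'))=e\ge2$, then $q'(t')$ is a unit. So
$\nu(f)=\nu(\partial(q(t')))\ge e-1$, and $\nu(f^2/q(t'))\ge e-2\ge0$.
\item If $\nu(t')=-e<0$, then $\nu(f)\ge-e-1$ and $\nu(q(t'))=-5e$. So
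$\nu(f^2/q(t'))\ge3e-2\ge e$.
\end{itemize}
Thus both functions lie in $H^0(V,\cO_V)=K$, and so does their ratio $t'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:surfaces}]
Put $V=C_\lambda\times\bP^m$. Suppose that a $k$-isomorphism
$K(C_{\lambda^2}\times\bP^m)\to K(V)$ sends $t,u,s,w$ to $t',u',s',w'$. Then
$K(V)/k(t')$ is separable, $k(t')$ is algebraically closed in $K(V)$, and
\[
W(u',s')=0,\qquad q(t')^2\,w'^5=g(u',s').
\]
By Lemma~\ref{lem:five}, the order of $q(t')$ along every prime divisor of $V$ is
divisible by $5$. Lemma~\ref{lem:base} gives $t'\in K$. So $K$ is algebraic over
$k(t')$, and hence $K=k(t')$.

It follows that $V$ is birational over $K$ to $C_\mu\times\bP^m$, where
$\mu=q(t')^2$. Let $v$ be the order of vanishing at an irreducible factor of
$q(t)$, so that $v(\lambda)=1$ and $v(h)=0$. Since $t'$ is a coordinate on
$\bP^1_k$, we have $v(q(t'))\in\{0,1,-5\}$. Thus $v(\mu)$ is $0$ or $2$
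modulo~$5$, which contradicts Proposition~\ref{prop:curves}.
\end{proof}

\section{Applications to Cremona groups}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In both cases $k$ is infinite, so it contains an admissible $h$ by
Lemma~\ref{lem:genus}. By Lemma~\ref{lem:c}, it is enough to verify the
hypothesis of Corollary~\ref{cor:link}.

(1) There is a surjective valuation $v\colon k^*\to\Z$ with $v(h)=0$. Indeed, a
number field has infinitely many primes, a normal model of a function field has
infinitely many prime divisors, and $h$ is a unit at all but finitely many of
them. Take $R=k$, $m=n-2$ and $\lambda\in k$ with $v(\lambda)=1$. Since
$2\not\equiv\pm1\pmod5$, the hypothesis holds by Proposition~\ref{prop:curves}.

(2) Take a separable $q\in k[t]$ of degree five, $R=k[t,1/q]$, $m=n-3$ and
$\lambda=q$. The hypothesis holds by Proposition~\ref{prop:surfaces}.
\end{proof}

\begin{example}
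By \eqref{eq:AB}, the map $\phi$ of \eqref{eq:link} is
\[
(w,y,a)\mapsto\bigl(x,\ a-\lambda wx,\ \lambda(w+xy)\bigr),
\qquad
x=-\frac{\lambda^{-1}a^2y+aw^2+wy+h}{a(1-wy)+y^2-\lambda w^3}.
\]
In characteristic zero $h=1$ is admissible, because $j(E_1)=-2^{12}/11$ is not
an algebraic integer, so that $E_1$ has no complex multiplication. With $h=1$
and $\lambda=2$ we get an element of $\Cr_3(\Q)$. With $h=1$ and
$\lambda=t^5-1$ we get an element of $\Cr_4(\C)$. Neither is a product of
pseudo-regularizable elements of its group.
\end{example}

\appendix

\section{Finite fields}\label{app}

A finite field may contain no admissible element, so here we let $h$ depend
on~$t$. We use one more fact: isogenous elliptic curves over a local field
either both have good reduction or both have bad reduction
\cite[Corollary VII.7.2]{Sil}.

\begin{proposition}
The conclusion of Theorem~\ref{thm:main} also holds when $n\ge4$ and $k$ is finite.
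\end{proposition}

\begin{proof}
Let $q\in k[t]$ be irreducible of degree five. Put $G=\PGL_2(k)$, and let
$\xi\in\ol k$ have prime degree $\ell>|G|$ over $k$. The elements $\gamma(\xi)$,
for $\gamma\in G$, are pairwise nonconjugate over $k$. Indeed, if $\gamma(\xi)$
is conjugate to $\xi$, then $\gamma^\ell$ fixes $\xi$; as $\xi$ has degree
greater than two, $\gamma^\ell=1$, and so $\gamma=1$. By the Chinese remainder
theorem there is $h\in k[t]$ with
\[
h\equiv1\pmod q,\qquad h(\xi)=0,\qquad h(\gamma(\xi))=\gamma(\xi)\ \text{ for }\gamma\ne1 .
\]
This $h$ is admissible, because $j(E_h)$, and hence $j(E')$, is transcendental
over $k$. We check the hypothesis of Corollary~\ref{cor:link} for $R=k[t,1/q]$
and $\lambda=q$.

Suppose that it fails, and define $t'$ as in the proof of
Proposition~\ref{prop:surfaces}. The function $h(t')$ is a unit along every zero
of $q(t')$, so Lemmas~\ref{lem:five} and~\ref{lem:base} again give $k(t')=K$.
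Write $t'=\gamma(t)$ with $\gamma\in G$. After cancelling $\bP^m$, we find one
genus one curve over $K$ which covers both $E_{h(t)}$ and $E_{h(t')}$. These two
curves are therefore isogenous over $K$. By \eqref{eq:j}, the first has bad
reduction at $t=\xi$, while the second has good reduction there unless
$\gamma=1$. Hence $t'=t$, and the isomorphism is $K$-linear. This contradicts
Proposition~\ref{prop:curves} for the $q$-adic valuation.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSY}
J.~Blanc, J.~Schneider and E.~Yasinsky,
\emph{Birational maps of Severi--Brauer surfaces, with applications to Cremona groups of higher rank},
arXiv:2211.17123.

\bibitem{Campana}
F.~Campana,
\emph{Orbifolds, special varieties and classification theory},
Ann. Inst. Fourier \textbf{54} (2004), 499--630.

\bibitem{Fisher}
T.~Fisher,
\emph{Some examples of $5$ and $7$ descent for elliptic curves over $\Q$},
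J. Eur. Math. Soc. \textbf{3} (2001), 169--201.

\bibitem{GLU}
A.~Genevois, A.~Lonjou and C.~Urech,
\emph{On a theorem by Lin and Shinder through the lens of median geometry},
arXiv:2312.05197.

\bibitem{IMOU}
A.~Ito, M.~Miura, S.~Okawa and K.~Ueda,
\emph{The class of the affine line is a zero divisor in the Grothendieck ring: via $G_2$-Grassmannians},
J. Algebraic Geom. \textbf{28} (2019), 245--250.

\bibitem{KT}
A.~Kresch and Yu.~Tschinkel,
\emph{Burnside groups and orbifold invariants of birational maps},
arXiv:2208.05835.

\bibitem{LS}
H.-Y.~Lin and E.~Shinder,
\emph{Motivic invariants of birational maps},
Ann. of Math. (2) \textbf{199} (2024), 445--478; arXiv:2207.07389.

\bibitem{LS25}
H.-Y.~Lin and E.~Shinder,
\emph{Unboundedness for motivic invariants of birational automorphisms},
arXiv:2510.00290.

\bibitem{SZ}
E.~Shinder and Z.~Zhang,
\emph{L-equivalence for degree five elliptic curves, elliptic fibrations and K3 surfaces},
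arXiv:1907.01335.

\bibitem{Sil}
J.~H.~Silverman,
\emph{The arithmetic of elliptic curves},
2nd ed., Graduate Texts in Mathematics 106, Springer, 2009.

\end{thebibliography}

\end{document}
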